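\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cls}{\mathcal{C}}
\newcommand{\Int}{\mathcal{I}}
\newcommand{\MSO}{\mathsf{MSO}}
\newcommand{\rk}{\operatorname{rk}}

\title{A short proof of Pouzet's conjectures\\ for classes of bounded clique-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dumas and Lopez proved that if a class of graphs is the image of finite trees
under an $\MSO$-interpretation, and is well-quasi-ordered by induced subgraphs
with two labels, then it remains so with any well-quasi-ordered set of labels,
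even after a suitable linear order is added to each graph. They also proved
that this property is decidable. We give a short and elementary proof of their
theorem, based on linked rank-decompositions. The proof establishes the
equivalence for every class of bounded clique-width, hereditary or not, and
reduces the decision problem to the finiteness of a context-free language.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A quasi-order is a \emph{well-quasi-order} (wqo) if every infinite sequence has
a term that lies below a later one. Finite graphs are not wqo under the induced
subgraph relation, so one asks which classes of graphs are, and whether the
answer survives when vertices carry labels. A class is \emph{$2$-wqo} if it is
wqo with two incomparable labels, and \emph{$\forall$-wqo} if it is wqo with
labels from any wqo. It is \emph{orderably $\forall$-wqo} if its graphs can be
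linearly ordered so that the resulting class of ordered graphs is
$\forall$-wqo.

\begin{example}
\label{ex:paths}
Each path embeds into every longer one. This fails once the two ends receive a
label of their own, so paths are wqo but not $2$-wqo. The same holds for the
complements of paths.
\end{example}

Pouzet conjectured that hereditary $2$-wqo classes are $\forall$-wqo, and that
$\forall$-wqo classes are orderably so \cite{Pou72,Pou24}. Daligault, Rao and
Thomass\'e \cite{DRT10} studied the first question for classes given by NLC
expressions with a prescribed set of relabellings. Lopez \cite{Lop25} brought
automata theory to the problem, for classes of bounded linear clique-width.

In 2026, Dumas and Lopez \cite{DL26} proved both conjectures for images of trees
under $\MSO$-interpretations, and deduced them for hereditary classes of bounded
clique-width. Duron, M\"ahlmann and Toru\'nczyk \cite{DMT26} then showed that
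hereditary $2$-wqo classes of graphs have bounded clique-width. With \cite{DL26}
used as a black box, this settles the first conjecture for graphs.

To our knowledge, the proof in \cite{DL26} is the only one so far. It translates
the interpretation into a finite monoid, factorises trees by Colcombet's forward
Ramseyan splits, and adapts the gap-embedding theorem to trees with three kinds
of marked nodes. It then rewrites long branches of the trees to make this
theorem applicable. Decidability is obtained from the theory of regular cost
functions on trees.

\paragraph*{Contributions}
We give a direct proof of the main theorem of Dumas and Lopez.

\begin{theorem}[{\cite[Theorem 4]{DL26}}]
\label{thm:main}
For the image $\Cls$ of an $\MSO$-interpretation $\Int$ from finite trees to
graphs, the following properties are equivalent, and one can decide from $\Int$
whether they hold:
\begin{enumerate}
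\item $\Cls$ is $2$-wqo,
\item $\Cls$ is $\forall$-wqo,
\item $\Cls$ is orderably $\forall$-wqo.
\end{enumerate}
\end{theorem}

Our proof of the equivalence never builds a new graph, so it needs no closure
property of $\Cls$. It therefore gives the following extension, which is left
open in \cite{DL26}. There it is obtained for hereditary classes, and for
general classes with three labels in place of two.

\begin{theorem}
\label{thm:general}
The three properties of Theorem~\ref{thm:main} are equivalent for every class of
graphs of bounded clique-width.
\end{theorem}

The idea is as follows. Decompose a graph along a tree of cuts of small rank,
and colour the vertices below each node by their neighbourhoods across the cut.
A minimal bad sequence argument applies provided that, along a branch,
successive cuts of the same rank $p$ rarely require a new colouring. If the
decomposition is \emph{linked}, the two ends of such a run of cuts contain two
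sets of $p$ vertices that no cut of rank less than $p$ separates. In a $2$-wqo
class, a bounded number of vertices already witness this connection. Every
change of colouring uses up one of these vertices, so there are boundedly many
changes.

Linked decompositions and the lemma on trees are classical tools for
\emph{minor} orders. They are due to Thomas \cite{Tho90} and to Robertson and
Seymour \cite{RS90}. Geelen, Gerards and Whittle \cite{GGW02} adapted them to
branch-width, and Oum \cite{Oum08} applied them to rank-width and
vertex-minors. Lemmas~\ref{lem:linked} and~\ref{lem:trees} are versions of these
two tools, and we prove both in full. Small witnesses of connectivity also have
a close precedent: in \cite{DMT26}, well-linked sets in hereditary $2$-wqo
classes are shown to have small witnesses, which must then miss one of many
disjoint separators. The new step is Lemma~\ref{lem:colours}, which makes the
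classical tools work for induced subgraphs. Besides basic facts on wqos, we use
without proof only the translation of $\MSO$ into tree automata and the
decidability of finiteness for context-free languages.

\paragraph*{Outline}
Section~\ref{sec:prelims} fixes the definitions, and
Section~\ref{sec:decompositions} presents the classical tools.
Section~\ref{sec:links} is the core of the paper: it characterises the three
properties by the size of certain vertex sets, called links. Both theorems are
derived in Section~\ref{sec:clique-width}, and Section~\ref{sec:conclusion}
contains some closing remarks.

\section{Preliminaries}
\label{sec:prelims}

\subparagraph*{Graphs}
Graphs are finite, simple and undirected. For a quasi-order $(X,\leq)$, an
\emph{$X$-labelled graph} is a graph $G$ with a map $\ell\colon V(G)\to X$. An
\emph{embedding} of $(G,\ell)$ into $(G',\ell')$ is an injection
$f\colon V(G)\to V(G')$ that preserves adjacency and non-adjacency, and
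satisfies $\ell(x)\leq\ell'(f(x))$ for all $x$. An \emph{ordered graph} has in
addition a linear order on its vertices, which embeddings must preserve. Finite
sets of labels are ordered by equality.

\subparagraph*{Well-quasi-orderings}
An infinite sequence $(x_n)$ in a quasi-order is \emph{bad} if there are no
$i<j$ with $x_i\leq x_j$. A set is \emph{wqo} if it contains no bad sequence.
Finite sets are wqo, and so are subsets, finite unions and finite products of
wqo sets. In a wqo set, every infinite sequence has an infinite non-decreasing
subsequence.

A class $\Cls$ of graphs, or of ordered graphs, is \emph{$\forall$-wqo} if, for
every wqo $X$, the $X$-labellings of its members are wqo under embeddings. It is
\emph{$2$-wqo} if this holds for $X=\{\circ,\bullet\}$. A class of graphs is
\emph{orderably $\forall$-wqo} if one can choose a linear order on each member
so as to obtain a $\forall$-wqo class of ordered graphs.

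\subparagraph*{Trees}
Trees are finite and rooted, and every inner node $t$ has a left child $t0$ and
a right child $t1$. A node counts as its own ancestor and descendant unless we
say \emph{proper}. Paths include their ends.

\subparagraph*{Bounded Clique-Width}
An \emph{$\MSO$-interpretation} $\Int$ consists of three $\MSO$ formulae
$\phi_{\mathsf{dom}}$, $\phi_{\mathsf{univ}}(x)$ and
$\phi_{\mathsf{edge}}(x,y)$ over trees labelled by a finite alphabet. It maps
each tree satisfying $\phi_{\mathsf{dom}}$ to the graph whose vertices are the
leaves satisfying $\phi_{\mathsf{univ}}$, and whose edges are given by
$\phi_{\mathsf{edge}}$. These graphs form the \emph{image} of $\Int$. As in
\cite{DL26}, the classes of \emph{bounded clique-width} are the subclasses of
such images. In particular, Theorem~\ref{thm:general} covers the image of an
arbitrary class of trees, definable or not.

From an $\MSO$ formula one can compute a deterministic bottom-up tree automaton
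that reads a tree on which the values of the free variables are marked, and
accepts exactly when the formula holds \cite{TW68}. Labels of edges, if any, are
read at their lower ends.

\subparagraph*{Cut-rank}
Let $G$ be a graph with vertex set $V$. For disjoint $A,B\subseteq V$, let
$M[A,B]$ be the submatrix of the adjacency matrix with rows $A$ and columns $B$,
and let $\rk(A,B)$ be its rank over $\mathbb{F}_2$. This rank is monotone in
both arguments. The \emph{cut-rank} of $A$ is $\rho(A)=\rk(A,V\setminus A)$. It
satisfies $\rho(A)=\rho(V\setminus A)$ and, for all $A,B\subseteq V$, the
standard inequalities \cite{OS06}
\begin{align}
\rho(A\cap B)+\rho(A\cup B)&\leq\rho(A)+\rho(B),\label{eq:sub}\\
\rho(A\setminus B)+\rho(B\setminus A)&\leq\rho(A)+\rho(B).\label{eq:posi}
\end{align}
Indeed, let $U_A\subseteq\mathbb{F}_2^V$ be spanned by the unit vectors and the
adjacency rows of the vertices of $A$. Then $\dim U_A=|A|+\rho(A)$, while
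$U_{A\cup B}=U_A+U_B$ and $U_{A\cap B}\subseteq U_A\cap U_B$. This gives
\eqref{eq:sub}, and \eqref{eq:posi} is \eqref{eq:sub} for $A$ and
$V\setminus B$.

\section{From Interpretations to Linked Decompositions}
\label{sec:decompositions}

In this section we replace the interpretation by a bound on cut-ranks, and then
prove the two classical lemmas in the form we need.

\subsection{From Interpretations to Cut-Rank}

A \emph{decomposition} of a graph $G$ is a tree together with an injection from
$V(G)$ to its leaves. Some leaves may carry no vertex. For a node $t$, let $V_t$
be the set of vertices placed at descendants of $t$, and call
$\rho(t)=\rho(V_t)$ the \emph{rank} of $t$. The \emph{width} of the
decomposition is the largest rank of a node. These are rooted versions of the
rank-decompositions of \cite{OS06}.

\begin{lemma}[Folklore]
\label{lem:width}
From an $\MSO$-interpretation $\Int$ one can compute a number $k$ such that
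every graph in its image has a decomposition of width at most $k$.
\end{lemma}

\begin{proof}
Let $k$ be the number of states of an automaton for $\phi_{\mathsf{edge}}(x,y)$,
and use the input tree as the decomposition. Fix a node $t$. For $x\in V_t$, let
$q(x)$ be the state reached at $t$ when $x$ is marked as the first variable and
nothing else is marked below $t$. Whether $x$ is adjacent to a vertex
$y\notin V_t$ depends only on $q(x)$ and $y$. So $M[V_t,V\setminus V_t]$ has at
most $k$ distinct rows.
\end{proof}

\subsection{Linked Decompositions}

A decomposition is \emph{linked} if, whenever $t$ is a descendant of $s$ and
$V_t\subseteq Z\subseteq V_s$, some node on the path from $s$ to $t$ has rank at
most $\rho(Z)$. The next lemma is a rooted form of \cite[Theorem 2.1]{GGW02},
and the proof uses the same exchange.

\begin{lemma}
\label{lem:linked}
A graph with a decomposition of width at most $k$ has a linked decomposition of
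width at most $k$.
\end{lemma}

\begin{proof}
Call the nodes and edges of a decomposition its \emph{items}. The \emph{weight}
of a node is its rank, and the weight of an edge is the smaller rank of its two
ends. Let $n_j$ be the number of items of weight $j$. Among the decompositions
of width at most $k$, take one for which $(n_k,\dots,n_0)$ is lexicographically
least.

Suppose that linkedness fails for $s$ and $t$, and let $P$ be the path between
them. Let $K$ be the subtree rooted at $s$, with the proper descendants of $t$
removed. The nodes of $K$ outside $P$ are \emph{side nodes}. A set $Z$
\emph{splits} a side node $u$ if both $V_u\cap Z$ and $V_u\setminus Z$ are
non-empty. Choose $Z$ with $V_t\subseteq Z\subseteq V_s$ so that $z=\rho(Z)$ is
least and, subject to this, $Z$ splits as few side nodes as possible. By
assumption, every item of $P$ has weight greater than $z$.

Replace $K$ by two copies $K^+$ and $K^-$, one above the other: $s^+$ takes the
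place of $s$, the node $t^+$ is identified with $s^-$, and $t^-$ takes the place
of $t$. A vertex placed at a side leaf $u$ moves to $u^-$ if it belongs to $Z$,
and to $u^+$ otherwise. In this new decomposition, for every node $u$ of $K$,
\[
V_{u^-}=V_u\cap Z,
\qquad
V_{u^+}=
\begin{cases}
V_u\cup Z&\text{if $u$ is on $P$,}\\
V_u\setminus Z&\text{if $u$ is a side node.}
\end{cases}
\]
In particular $V_{s^+}=V_s$ and $V_{t^-}=V_t$, and items outside $K$ keep their
weights.

\begin{claim}
\label{clm:copies}
Both copies of an item of $K$ of weight $w$ have weight at most $w$. If one has
weight $w$, then the other has weight at most $z$.
\end{claim}

\begin{proof}[Proof of the claim]
For a node $u$ of $P$, both copies have rank at least $z$ by the choice of $Z$,
and their ranks sum to at most $w+z$ by \eqref{eq:sub}. For a side node that is
not split, the copies have ranks $w$ and $0$.

Let $u$ be a split side node. The sets $Z\cup V_u$ and $Z\setminus V_u$ lie
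between $V_t$ and $V_s$, and do not split $u$. They split no new side node $v$,
because $V_v$ is disjoint from $V_u$ or comparable with it. Hence both have
cut-rank greater than $z$. By \eqref{eq:sub} and \eqref{eq:posi}, both copies of
$u$ have rank less than $w$.

For an edge, the claim follows from the claim for an end of rank $w$.
\end{proof}

Suppose that some item of $K$ of weight $w>z$ has no copy of weight $w$, and
take $w$ largest. By Claim~\ref{clm:copies}, the replacement preserves $n_j$ for
all $j>w$ and decreases $n_w$, without raising the width. This contradicts
minimality.

Thus every item of $P$ has exactly one copy of weight greater than $z$. Give the
item the sign, $+$ or $-$, of that copy. An edge weighs no more than its ends,
so it has the same sign as both of them. The sign is therefore constant along
$P$. But $s$ has sign $+$ and $t$ has sign $-$, a contradiction.
\end{proof}

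\subsection{The Lemma on Trees}

Let $F$ be a disjoint union of trees, possibly infinitely many, in which every
node $t$ has a \emph{level} $\lambda(t)\in\{0,\dots,N-1\}$. A descendant $t$ of
$s$ is \emph{visible} from $s$ if $\lambda(t)=\lambda(s)$ and no node on the
path from $s$ to $t$ has a smaller level. The following is a form of the lemma
on trees of \cite{RS90}; see also \cite{GGW02}. Its proof is the minimal bad
sequence argument of Nash-Williams \cite{NW63}, used once per level.

\begin{lemma}
\label{lem:trees}
Let $\preceq$ be a quasi-order on the nodes of $F$ such that
\begin{enumerate}[(a)]
\item $t\preceq s$ whenever $t$ is visible from $s$, and
\item a set of nodes is wqo whenever the set of all their children is wqo.
\end{enumerate}
Then the set of all nodes of $F$ is wqo.
\end{lemma}

\begin{proof}
For a set $A$ of nodes, let $A_j$ be the set of its nodes of level $j$. Let
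$\partial A$ be the set of nodes outside $A$ whose parent is in $A$. Say that
$A$ is a \emph{$j$-set} if $\partial A$ is wqo and all levels in $A$ are at
least $j$. We show by downward induction on $j$ that every $j$-set is wqo. This
suffices, as $F$ is a $0$-set. The only $N$-set is empty, so let $j<N$.

First, \emph{a $j$-set $A$ is wqo as soon as $A_j$ is}. Indeed,
$\partial(A\setminus A_j)\subseteq\partial A\cup A_j$, so $A\setminus A_j$ is
then a $(j+1)$-set, and it is wqo by induction.

Suppose then that $A$ is a $j$-set and that $A_j$ is not wqo. Choose a bad
sequence $a_0,a_1,\dots$ in $A_j$ term by term, each $a_n$ having as few
descendants as possible subject to $a_0,\dots,a_n$ starting a bad sequence in
$A_j$. Let $B$ be the set of nodes $b$ such that, for some $n$, the node $b$ is
a proper descendant of $a_n$ and the path from $a_n$ to $b$ lies in $A$. All
children of the $a_n$ and of the nodes of $B$ belong to $B\cup\partial A$. In
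particular $\partial B\subseteq\partial A$, so $B$ is a $j$-set.

Assume that $B_j$ contains a bad sequence $b_0,b_1,\dots$. Each $b_i$ is visible
from a proper ancestor $a_{n_i}$, so $b_i\preceq a_{n_i}$ by (a). After dropping
finitely many terms, we may assume that $n_0$ is the least of the $n_i$. Then
$a_0,\dots,a_{n_0-1},b_0,b_1,\dots$ is bad, since $a_r\preceq b_i$ with $r<n_0$
would give $a_r\preceq a_{n_i}$ with $r<n_i$. This contradicts the choice of
$a_{n_0}$.

So $B_j$ is wqo, and hence so is $B$. The children of the $a_n$ lie in the wqo
set $B\cup\partial A$. By (b), the set $\{a_0,a_1,\dots\}$ is wqo, a
contradiction.
\end{proof}

\section{Links in Graphs of Bounded Width}
\label{sec:links}

We now introduce the sets whose size decides whether a class is $2$-wqo.

\begin{definition}
A \emph{pair of order $p$} in a graph $G$ is a pair $(S,T)$ of disjoint vertex
sets with $|S|=|T|=p$. A \emph{link} of this pair is a vertex set
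$W\supseteq S\cup T$ such that
\[
\rk(Z,W\setminus Z)\geq p
\qquad\text{whenever } S\subseteq Z\subseteq W\setminus T .
\]
The pair is \emph{connected} if it has a link. A link is \emph{minimal} if no
proper subset of it is a link of the same pair.
\end{definition}

Whether $W$ is a link of $(S,T)$ depends only on the subgraph induced by $W$.
Hence embeddings map links to links.

\begin{example}
A set $W$ is a link of $(\{x\},\{y\})$ exactly when it contains a path from $x$
to $y$. So the minimal links of pairs of order $1$ are the induced paths with at
least two vertices. Higher orders are needed as well: complements of paths have
no induced path on five vertices, and are still not $2$-wqo by
Example~\ref{ex:paths}.
\end{example}

\begin{lemma}
\label{lem:equivalence}
Let $\Cls$ be a class of graphs that all have decompositions of width at most
$k$. The following are equivalent:
\begin{enumerate}[(1)]
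\item $\Cls$ is $2$-wqo.
\item $\Cls$ is $\forall$-wqo.
\item $\Cls$ is orderably $\forall$-wqo.
\item For some $m$, every connected pair of order at most $k$ in a graph of
$\Cls$ has a link with at most $m$ vertices.
\item For some $m$, every minimal link of a pair of order at most $k$ in a graph
of $\Cls$ has at most $m$ vertices.
\end{enumerate}
\end{lemma}

The implications $(3)\Rightarrow(2)\Rightarrow(1)$ and $(5)\Rightarrow(4)$ are
immediate. We prove $(4)\Rightarrow(3)$ in Section~\ref{sec:using}, and
$(1)\Rightarrow(4)$ and $(2)\Rightarrow(5)$ in Section~\ref{sec:obstructions}.
Condition (5) is needed only for decidability.

\subsection{Using the Lemma on Trees}
\label{sec:using}

We first find connected pairs by a standard uncrossing argument.

\begin{lemma}
\label{lem:pair}
Let $A\subseteq B$ be vertex sets with $\rho(A)=\rho(B)=p$, and assume that
$\rho(Z)\geq p$ whenever $A\subseteq Z\subseteq B$. Then there is a connected
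pair $(S,T)$ of order $p$ with $S\subseteq A$ and $T\subseteq V\setminus B$.
\end{lemma}

\begin{proof}
Let $S$ index $p$ independent rows of $M[A,V\setminus A]$, and let $T$ index $p$
independent columns of $M[B,V\setminus B]$. We check that $V$ is a link. Let
$S\subseteq Z\subseteq V\setminus T$, and put $Y=Z\cup A$. Since
$\rho(Z\cap A)\geq\rk(S,V\setminus A)=\rho(A)$, inequality \eqref{eq:sub} gives
$\rho(Y)\leq\rho(Z)$. Since $\rho(Y\cup B)\geq\rk(B,T)=\rho(B)$, it also gives
$\rho(Y\cap B)\leq\rho(Y)$. As $A\subseteq Y\cap B\subseteq B$, we conclude that
$p\leq\rho(Y\cap B)\leq\rho(Z)$.
\end{proof}

Let $Q=\{1,\dots,2^k\}$, and let $t$ be a node of a decomposition of width at
most $k$. A \emph{colouring at $t$} is a map $c\colon V_t\to Q$ such that
$c(x)=c(y)$ if and only if $x$ and $y$ have the same neighbours outside $V_t$.
One always exists, because a matrix of rank at most $k$ over $\mathbb{F}_2$ has
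at most $2^k$ distinct rows. The key point is that small links let us choose
these colourings coherently.

\begin{lemma}
\label{lem:colours}
Consider a linked decomposition of width at most $k$ of a graph in which every
connected pair of order at most $k$ has a link with at most $m$ vertices. One
can assign to each node $t$ a colouring $c_t$ at $t$ and a level
$\lambda(t)<(k+1)(m+1)$, so that $c_t$ is a restriction of $c_s$ whenever $t$ is
visible from $s$.
\end{lemma}

\begin{proof}
The \emph{predecessor} of a node $t$ is its nearest proper ancestor $s$ with
$\rho(s)\leq\rho(t)$, provided that this ancestor exists and that
$\rho(s)=\rho(t)$. We define $c_t$ and a counter $d(t)$ from the root downwards.
\begin{itemize}
\item If $t$ has no predecessor, let $c_t$ be any colouring at $t$, and let
$d(t)=0$.
\item If $t$ has predecessor $s$ and the restriction of $c_s$ to $V_t$ is a
colouring at $t$, let $c_t$ be this restriction, and let $d(t)=d(s)$.
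\item If $t$ has predecessor $s$ and this restriction is not a colouring at $t$,
call $t$ a \emph{reset}. Let $c_t$ be any colouring at $t$, and let
$d(t)=d(s)+1$.
\end{itemize}
A reset $t$ with predecessor $s$ satisfies
\begin{equation}
\label{eq:drop}
\rk(V_t,V\setminus V_s)<\rho(t).
\end{equation}
Otherwise, the columns of $M[V_t,V\setminus V_s]$ would span those of
$M[V_t,V\setminus V_t]$. Two rows would then agree in one matrix exactly when
they agree in the other, and $c_s$ would restrict to a colouring at $t$.

We claim that $d(t)\leq m$ for every node $t$. Let $p=\rho(t)$, and let
$t=t_0,t_1,\dots,t_r$ be obtained by taking predecessors for as long as
possible. Exactly $d(t)$ of the nodes $t_0,\dots,t_{r-1}$ are resets. All the
$t_i$ have rank $p$, and no node on the path from $t_r$ to $t_0$ has a smaller
rank. As the decomposition is linked, Lemma~\ref{lem:pair} applies to
$V_{t_0}\subseteq V_{t_r}$. It gives a connected pair $(S,T)$ of order $p$ with
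$S\subseteq V_{t_0}$ and $T\subseteq V\setminus V_{t_r}$. Let $W$ be a link of
this pair with $|W|\leq m$.

If $t_i$ is a reset, then $W$ meets $V_{t_{i+1}}\setminus V_{t_i}$. For
otherwise the set $Z=W\cap V_{t_i}$, which contains $S$ and avoids $T$, would
satisfy
\[
\rk(Z,W\setminus Z)\leq\rk(V_{t_i},V\setminus V_{t_{i+1}})<p
\]
by \eqref{eq:drop}. The sets $V_{t_{i+1}}\setminus V_{t_i}$ are pairwise
disjoint, so $d(t)\leq|W|\leq m$, as claimed.

Now put $\lambda(t)=(m+1)\rho(t)+d(t)$. Since $0\leq d\leq m$, levels compare as
the pairs $(\rho,d)$ do lexicographically. Let $t$ be visible from $s$. Then
$\rho(t)=\rho(s)$ and no node between them has a smaller rank, so $s$ is reached
from $t$ by taking predecessors. Moreover $d(t)=d(s)$, so none of these steps
starts at a reset. Hence $c_t$ is a restriction of $c_s$.
\end{proof}

\begin{proof}[Proof of $(4)\Rightarrow(3)$ in Lemma~\ref{lem:equivalence}]
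For each graph of $\Cls$, fix a linked decomposition of width at most $k$ by
Lemma~\ref{lem:linked}, with colourings and levels as in
Lemma~\ref{lem:colours}. Order its vertices by reading the leaves from left to
right.

Let $X$ be a wqo, and let $(G_n,\ell_n)_{n\in\mathbb{N}}$ be a sequence of
$X$-labelled graphs from $\Cls$. Let $F$ be the disjoint union of their
decompositions. For a node $t$ of the $n$th tree, let $H_t$ be the ordered graph
induced by $G_n$ on $V_t$, in which a vertex $x$ has the label
$(\ell_n(x),c_t(x))\in X\times Q$. Write $t\preceq u$ if $H_t$ embeds into
$H_u$. It suffices to verify (a) and (b) of Lemma~\ref{lem:trees}. The roots are
then wqo, so for some $i<j$ the ordered labelled graph $(G_i,\ell_i)$ embeds
into $(G_j,\ell_j)$.

If $t$ is visible from $s$, the inclusion $V_t\subseteq V_s$ embeds $H_t$ into
$H_s$ by Lemma~\ref{lem:colours}. This is (a).

For (b), note first that the leaves of $F$ are wqo, because their graphs have at
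most one vertex. Let $t$ be an inner node. By the definition of a colouring,
there are a relation $R\subseteq Q^2$ and maps $g_0,g_1\colon Q\to Q$ such that,
for all $x\in V_{t0}$ and $y\in V_{t1}$,
\[
xy\text{ is an edge}\iff(c_{t0}(x),c_{t1}(y))\in R,
\]
and $c_t$ agrees with $g_0\circ c_{t0}$ on $V_{t0}$ and with $g_1\circ c_{t1}$
on $V_{t1}$. Fix such a triple $(R,g_0,g_1)$ and call it the \emph{type} of $t$.
There are finitely many types.

Take an infinite sequence of inner nodes whose children form a wqo set. As
finite products of wqos are wqo, it has a term $t$ and a later term $u$ of the
same type with $t0\preceq u0$ and $t1\preceq u1$. The union of the two
embeddings is an embedding of $H_t$ into $H_u$. Indeed, the common type takes
care of the colours and of adjacency between the two sides, and in both graphs
the left side precedes the right side. So $t\preceq u$, which proves (b).
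\end{proof}

\subsection{Obstructions}
\label{sec:obstructions}

It remains to turn large links into bad sequences. The first argument uses two
labels to simulate finitely many constants, a known device that also appears in
\cite{DL26}.

\begin{proof}[Proof of $(1)\Rightarrow(4)$ in Lemma~\ref{lem:equivalence}]
Suppose that (4) fails. Then there are graphs $G_n\in\Cls$ with connected pairs
$(S_n,T_n)$, all of the same order $p$, whose smallest links $W_n$ have strictly
increasing sizes. Label the vertices of $S_n\cup T_n$ by $\bullet$ and all other
vertices by $\circ$. By (1), we may pass to a subsequence in which each labelled
graph embeds into the next, and so regard $G_n$ as an induced subgraph of
$G_{n+1}$. Every $G_n$ has exactly $2p$ vertices labelled $\bullet$, so the set
$S_n\cup T_n$ does not depend on $n$. Hence $(S_i,T_i)=(S_j,T_j)$ for some
$i<j$. Now $W_i$ is a link of this pair in $G_j$ that is smaller than $W_j$, a
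contradiction.
\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(5)$ in Lemma~\ref{lem:equivalence}]
Suppose that (5) fails. Then there are graphs $G_n\in\Cls$ with pairs
$(S_n,T_n)$, all of the same order, that have minimal links $W_n$ of strictly
increasing sizes. Use four labels, one for each of $S_n$, $T_n$,
$W_n\setminus(S_n\cup T_n)$ and $V(G_n)\setminus W_n$. By (2), there is a
labelled embedding $f\colon G_i\to G_j$ with $i<j$. It maps $S_i$ onto $S_j$,
$T_i$ onto $T_j$, and $W_i$ onto a proper subset of $W_j$. This subset is a link
of $(S_j,T_j)$, contrary to the minimality of $W_j$.
\end{proof}

\section{Bounded Clique-Width and Decidability}
\label{sec:clique-width}

Both theorems now follow from Lemma~\ref{lem:equivalence}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemma~\ref{lem:width}, the graphs of a class of bounded clique-width have
decompositions of bounded width. Apply Lemma~\ref{lem:equivalence}.
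\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The equivalence is a case of Theorem~\ref{thm:general}. For decidability,
compute $k$ by Lemma~\ref{lem:width}. We decide condition (5) of
Lemma~\ref{lem:equivalence}.

For fixed $p$, the inequality $\rk(A,B)\geq p$ is first-order expressible: it
says that some $p$ vertices of $A$ and some $p$ vertices of $B$ form one of the
finitely many invertible $p\times p$ matrices over $\mathbb{F}_2$. Hence the
property ``$W$ is a minimal link of some pair of order at most $k$'' is
expressible in $\MSO$ over graphs. Replace adjacency by $\phi_{\mathsf{edge}}$,
restrict all variables to leaves satisfying $\phi_{\mathsf{univ}}$, and add the
conjunct $\phi_{\mathsf{dom}}$. This gives a formula $\theta(W)$ over trees, and
(5) holds if and only if the language
\[
L=\{\,a^{|W|} : \text{$\theta(W)$ holds in some tree}\,\}
\]
is finite.

An automaton for $\theta$ yields a context-free grammar for $L$. The
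nonterminals are the states, and the start symbols are the accepting states.
There is a rule $q\to q_0q_1$ for each transition leading from $(q_0,q_1)$ to
$q$. There is a rule $q\to a$ for each state $q$ assigned to a leaf in $W$, and
a rule $q\to\varepsilon$ for each state $q$ assigned to a leaf outside $W$.
Whether a context-free grammar generates a finite language is decidable
\cite{HU79}.
\end{proof}

\section{Concluding Remarks}
\label{sec:conclusion}

For classes of bounded clique-width, the only obstruction to labelled
well-quasi-ordering is a family of arbitrarily large minimal links of a fixed
order, of which long induced paths are the first example. Dumas and Lopez also
describe the obstructions in hereditary classes through periodic antichains and
existential transductions of paths \cite[Theorem 6]{DL26}. That is a separate
result, which we have neither used nor reproved.

The proof of $(1)\Rightarrow(4)$ puts the label $\bullet$ on at most $2k$
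vertices. So a class with decompositions of width at most $k$ is $\forall$-wqo
as soon as it is wqo with up to $2k$ distinguished vertices. It is conjectured
in \cite{DL26} that two distinguished vertices suffice for hereditary classes.
A closer study of minimal links might settle this in the case of bounded
clique-width.

\begin{thebibliography}{99}

\bibitem{DRT10}
J.~Daligault, M.~Rao and S.~Thomass\'e.
Well-quasi-order of relabel functions.
\emph{Order} 27 (2010), 301--315.

\bibitem{DL26}
M.~Dumas and A.~Lopez.
Well-quasi-ordered classes of bounded clique-width.
In \emph{LICS 2026}, LIPIcs 380, 38:1--38:24.
Statements are numbered as in arXiv:2601.18571.

\bibitem{DMT26}
J.~Duron, N.~M\"ahlmann and S.~Toru\'nczyk.
Hereditary 2-WQO graph classes have bounded clique-width.
arXiv:2607.10939, 2026.

\bibitem{GGW02}
J.~F.~Geelen, A.~M.~H.~Gerards and G.~Whittle.
Branch-width and well-quasi-ordering in matroids and graphs.
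\emph{J. Combin. Theory Ser. B} 84 (2002), 270--290.
See also the authors' correction of 2006.

\bibitem{HU79}
J.~E.~Hopcroft and J.~D.~Ullman.
\emph{Introduction to Automata Theory, Languages, and Computation}.
Addison-Wesley, 1979.

\bibitem{Lop25}
A.~Lopez.
Labelled well quasi ordered classes of bounded linear clique-width.
In \emph{MFCS 2025}.

\bibitem{NW63}
C.~St.~J.~A.~Nash-Williams.
On well-quasi-ordering finite trees.
\emph{Proc. Cambridge Philos. Soc.} 59 (1963), 833--835.

\bibitem{Oum08}
S.~Oum.
Rank-width and well-quasi-ordering.
\emph{SIAM J. Discrete Math.} 22 (2008), 666--682.

\bibitem{OS06}
S.~Oum and P.~Seymour.
Approximating clique-width and branch-width.
\emph{J. Combin. Theory Ser. B} 96 (2006), 514--528.

\bibitem{Pou72}
M.~Pouzet.
Un bel ordre d'abritement et ses rapports avec les bornes d'une multirelation.
\emph{C. R. Acad. Sci. Paris S\'er. A-B} 274 (1972), A1677--A1680.

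\bibitem{Pou24}
M.~Pouzet.
Well-quasi-ordering and embeddability of relational structures.
\emph{Order} 41 (2024).

\bibitem{RS90}
N.~Robertson and P.~D.~Seymour.
Graph minors. IV. Tree-width and well-quasi-ordering.
\emph{J. Combin. Theory Ser. B} 48 (1990), 227--254.

\bibitem{TW68}
J.~W.~Thatcher and J.~B.~Wright.
Generalized finite automata theory with an application to a decision problem of
second-order logic.
\emph{Math. Systems Theory} 2 (1968), 57--81.

\bibitem{Tho90}
R.~Thomas.
A Menger-like property of tree-width: the finite case.
\emph{J. Combin. Theory Ser. B} 48 (1990), 67--76.

\end{thebibliography}

\end{document}
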